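\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bb}{\pmb{b}}
\newcommand{\nb}{\pmb{n}}
\newcommand{\pb}{\pmb{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the chord diagram equations]{A short proof of the differential equations for chord diagrams on many intervals and their non-orientable analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Andersen, Penner and Zograf showed that the generating functions of connected chord diagrams, refined by the boundary point spectrum or by the boundary length spectrum, are determined by second order partial differential equations. There are eight equations in all, according to the spectrum, the orientability, and whether one or many backbones are allowed. We derive all eight from one local count: cutting the boundary at the ends of a new chord leaves two arcs, and two arcs can be closed up in just three ways. The proof needs no recursions for the coefficients, no separate treatment of separating chords and no matrix integrals.
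\end{abstract}

\maketitle

\section{Introduction}

A {\em partial chord diagram} $\Gamma$ consists of $b$ oriented segments numbered $1,\dots,b$ (the {\em backbones}), finitely many vertices inside each of them, and $k$ {\em chords} joining disjoint pairs of vertices. Only the order of the vertices along each backbone matters. A vertex that is not the end of a chord is a {\em marked point}, and a diagram without marked points is {\em complete}. The chord ends divide the backbones into $2k+b$ {\em intervals}.

To turn $\Gamma$ into a surface, make each backbone the top side of a rectangle, running from left to right. For each chord $\{u,v\}$, attach a band along two short segments $[u^-,u^+]$ and $[v^-,v^+]$ around its ends, the minus sign denoting the left endpoint. The two free sides of the band join
\begin{equation}\label{bands}
\begin{aligned}
&u^-\text{ to }v^+\ \text{ and }\ u^+\text{ to }v^- &&\text{if the chord is {\em untwisted}},\\
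&u^-\text{ to }v^-\ \text{ and }\ u^+\text{ to }v^+ &&\text{if the chord is {\em twisted}}.
\end{aligned}
\end{equation}
In the {\em orientable case} all chords are untwisted. In the {\em non-orientable case} all $2^k$ choices are allowed and are counted as different diagrams, whether or not the surface is orientable. Let $n$ be the number of boundary components. For a connected diagram, Euler's formula says that $k-b-n$ equals $2g-2$ in the orientable case and $h-2$ in the non-orientable one. Here $g$ is the genus, and $h$ is the number of cross caps, or $2g$ if the surface happens to be orientable.

Following \cite{AAPZ}, we attach to a diagram
\begin{itemize}
\item the {\em backbone spectrum} $\bb=(b_1,b_2,\dots)$, where $b_i$ counts the backbones with $i$ vertices;
\item the {\em boundary point spectrum} $\nb=(n_0,n_1,\dots)$, where $n_i$ counts the boundary components with $i$ marked points;
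\item the {\em boundary length spectrum} $\pb=(p_1,p_2,\dots)$, where $p_i$ counts the boundary components with $i$ intervals.
\end{itemize}
Along the boundary, intervals alternate with band sides and backbone undersides, so the length of a component is also the total number of band sides and undersides on it.

Write $\pmb{s}^{\nb}=\prod s_i^{n_i}$, and likewise $\pmb{s}^{\pb}$ and $\pmb{t}^{\bb}$. In the orientable case, put
\begin{align*}
F&=\sum_{b\geq1}F_b, & F_b&=\frac1{b!}\sum_\Gamma x^{k-b-n}\,y^k\,\pmb{s}^{\nb}\,\pmb{t}^{\bb},\\
G&=\sum_{b\geq1}G_b\,t^b, & G_b&=\frac1{b!}\sum_\Gamma x^{k-b-n}\,y^k\,\pmb{s}^{\pb}.
\end{align*}
The sum for $F_b$ runs over the connected partial diagrams on $b$ backbones, each of which has at least one vertex. The sum for $G_b$ runs over the connected complete diagrams on $b$ backbones, including, for $b=1$, the backbone with no chords. The same formulas define $\tilde F,\tilde F_b,\tilde G,\tilde G_b$ in the non-orientable case. All of these are formal power series in $y$ and the $t$-variables with coefficients in $\mathbb{Q}[x^{\pm1},s_0,s_1,\dots]$. The main results of \cite{AAPZ} are the following two theorems.

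\begin{thm}[Boundary point spectrum]\label{thm1}
Let
\begin{align*}
L_0&=\frac12\sum_{i=0}^\infty\sum_{j=0}^i(i+2)\,s_js_{i-j}\frac{\partial}{\partial s_{i+2}},\\
L_1&=\frac12\sum_{i=0}^\infty(i+2)(i+1)\,s_i\frac{\partial}{\partial s_{i+2}},\\
L_2&=\frac12\sum_{i=2}^\infty s_{i-2}\sum_{j=1}^{i-1}j(i-j)\frac{\partial^2}{\partial s_j\partial s_{i-j}},\\
Qf&=\frac12\sum_{i=2}^\infty s_{i-2}\sum_{j=1}^{i-1}j(i-j)\frac{\partial f}{\partial s_j}\cdot\frac{\partial f}{\partial s_{i-j}}.
\end{align*}
Then
\begin{align*}
\frac{\partial F_1}{\partial y}&=(L_0+x^2L_2)F_1, &
\frac{\partial\tilde F_1}{\partial y}&=(L_0+xL_1+2x^2L_2)\tilde F_1,\\
\frac{\partial F}{\partial y}&=(L_0+x^2L_2+x^2Q)F, &
\frac{\partial\tilde F}{\partial y}&=(L_0+xL_1+2x^2L_2+2x^2Q)\tilde F.
\end{align*}
Each of $F_1,\tilde F_1,F,\tilde F$ is the only solution of its equation that equals $x^{-2}\sum_{i\geq1}s_it_i$ at $y=0$.
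\end{thm}

\begin{thm}[Boundary length spectrum]\label{thm2}
Let
\begin{align*}
K_0&=\frac12\sum_{i=3}^\infty\sum_{j=1}^{i-1}(i-2)\,s_js_{i-j}\frac{\partial}{\partial s_{i-2}},\\
K_1&=\frac12\sum_{i=3}^\infty(i-2)(i-1)\,s_i\frac{\partial}{\partial s_{i-2}},\\
K_2&=\frac12\sum_{i=2}^\infty s_{i+2}\sum_{j=1}^{i-1}j(i-j)\frac{\partial^2}{\partial s_j\partial s_{i-j}},\\
Rf&=\frac12\sum_{i=2}^\infty s_{i+2}\sum_{j=1}^{i-1}j(i-j)\frac{\partial f}{\partial s_j}\cdot\frac{\partial f}{\partial s_{i-j}}.
\end{align*}
Then
\begin{align*}
\frac{\partial G_1}{\partial y}&=(K_0+x^2K_2)G_1, &
\frac{\partial\tilde G_1}{\partial y}&=(K_0+xK_1+2x^2K_2)\tilde G_1,\\
\frac{\partial G}{\partial y}&=(K_0+x^2K_2+x^2R)G, &
\frac{\partial\tilde G}{\partial y}&=(K_0+xK_1+2x^2K_2+2x^2R)\tilde G.
\end{align*}
Each of $tG_1,t\tilde G_1,G,\tilde G$ is the only solution of its equation that equals $x^{-2}ts_1$ at $y=0$.
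\end{thm}

We know of two earlier routes to these theorems. The original one \cite{AAPZ} erases a chord from a connected diagram and obtains recursions for the numbers of diagrams of each type. The recursions contain corrections for coinciding indices and a sixfold sum for separating chords, and they must then be converted into differential equations. The argument is given in turn for one backbone, many backbones, twisted chords and lengths, the last two in outline. Andersen, Fuji, Penner and Reidys \cite{AFPR} follow the same scheme for a common refinement of the two spectra. The second route, due to Andersen, Fuji, Manabe, Penner and Su{\l}kowski \cite{AFMPS}, uses Wick's theorem to express the generating functions as Hermitian or real symmetric matrix integrals with external matrices. Differential equations in the matrix entries are then rewritten in terms of traces.

The proof below keeps from \cite{AAPZ} the idea of counting diagrams with a distinguished chord. We apply it to one possibly disconnected diagram at a time, and we sort the new chords by the two boundary arcs that their ends cut out. In terms of these arcs, Theorems \ref{thm1} and \ref{thm2} differ only by a sign and a range of summation, and the orientable and non-orientable cases differ only by the omission of one way to close the arcs. Both theorems thus reduce to a single identity, Proposition~\ref{one}.

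The ingredients are classical, and only their arrangement is claimed here. Reading a differential operator as the sum of all local moves on one object is the cut-and-join method of Goulden and Jackson \cite{G,GJ}. Pairing four loose ends in a new way is a standard move on breakpoint graphs; see, e.g., \cite[Section 2]{AIEG}. Burman and Fesler \cite{BF} obtain a twisted cut-and-join equation for surfaces built from ribbons. The linear equation for $e^F$, which is our starting point, appears in \cite{AAPZ} as a reformulation of the non-linear one.

Section \ref{secchord} computes the effect of adding a chord, and Section \ref{secgf} deduces both theorems from it. Section \ref{closing} contains two remarks that are not needed for the proof.

\section{Combinatorics of adding a chord}\label{secchord}

From now on, diagrams may be disconnected. We treat two models together, each with its own notion of a {\em site} at which a new chord may end:
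\begin{center}
\begin{tabular}{l|l|l}
 & point model & length model\\ \hline
diagrams & partial, with a vertex on each backbone & complete\\
sites & marked points & intervals\\
the sign $\delta$ & $+1$ & $-1$\\
range of $i,j$ & $i,j\geq0$ & $i,j\geq1$
\end{tabular}
\end{center}
A new chord end uses up a marked point in the first model and divides an interval into two in the second. In both, {\em it decreases the number of sites by $\delta$}.

Put $D_m=m\,\partial/\partial s_m$, so that $D_0=0$. With $i,j$ in the range shown in the table, define
\begin{equation}\label{ops}
\begin{aligned}
A_0&=\frac12\sum_{i,j}s_is_j\,D_{i+j+2\delta}, &\qquad
A_1&=\frac12\sum_{i,j}s_{i+j}\,D_{i+j+2\delta},\\
A_2&=\frac12\sum_{i,j}s_{i+j}\,D_{i+\delta}D_{j+\delta}, &
Bf&=\frac12\sum_{i,j}s_{i+j}\,(D_{i+\delta}f)(D_{j+\delta}f).
\end{aligned}
\end{equation}
Grouping the terms by the value of $i+j$ shows that $(A_0,A_1,A_2,B)$ is $(L_0,L_1,L_2,Q)$ in the point model and $(K_0,K_1,K_2,R)$ in the length model. Let $\eps=0$ in the orientable case and $\eps=1$ in the non-orientable case, and set
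$$A=A_0+\eps\,xA_1+(1+\eps)\,x^2A_2.$$

The {\em size} $|C|$ of a boundary circle or arc $C$ is the number of sites on it. The {\em weight} of a diagram $\Gamma$ is
$$w(\Gamma)=x^{k-b-n}\mu,\qquad \mu=\prod_C s_{|C|},$$
where $C$ runs over the boundary circles. An {\em extension} of $\Gamma$ is a diagram with a distinguished chord whose erasure gives $\Gamma$. The ends of the erased chord become marked points in the point model and are forgotten in the length model.

\begin{prop}\label{one}
The weights of the extensions of any diagram $\Gamma$ add up to $A\,w(\Gamma)$.
\end{prop}

\begin{proof}
Order the ends $u,v$ of the new chord. This counts each extension twice, which accounts for the factors $\frac12$ in \eqref{ops}. We place first $u$ and then $v$ at a site, each time {\em cutting} the boundary by deleting the short segment around the new end, and then we attach the band. The two cuts turn one or two boundary circles into two arcs and leave the other circles untouched.

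{\em Cutting.} A circle of size $m$ can be cut in $m$ ways, and it becomes an arc of size $m-\delta$. An arc of size $r$, read in a fixed direction, can be cut into arcs of sizes $i$ and $j$ in exactly one way for each pair $i,j$ in our range with $i+j=r-\delta$. Now $D_m\mu$ is the sum, over all sites on circles of size $m$, of $\mu$ with the factor of that circle removed. So if we weight each pair of cuts by the product of $s_{|C|}$ over the untouched circles, the pairs that produce arcs of sizes $i,j$ have total weight
\begin{equation}\label{cuts}
\begin{aligned}
&D_{i+j+2\delta}\,\mu &&\text{for cuts on the same circle},\\
&D_{i+\delta}D_{j+\delta}\,\mu &&\text{for cuts on different circles}.
\end{aligned}
\end{equation}

{\em Closing.} The four ends $u^\pm,v^\pm$ of the two arcs can be joined in pairs in three ways. One way closes each arc on itself, and each of the other two forms a single circle. The three closings therefore contribute the factors
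\begin{equation}\label{three}
s_is_j,\qquad s_{i+j},\qquad s_{i+j}.
\end{equation}
By \eqref{bands}, these same three closings are the untwisted band, the twisted band, and the closing that restores the old boundary by joining $u^-$ to $u^+$ and $v^-$ to $v^+$. The old boundary accounts for one term $s_{i+j}$ if the cuts are on the same circle, and for $s_is_j$ otherwise. The two bands account for the remaining two terms of \eqref{three}.

In the orientable case we must discard the twisted band. Here the boundary is oriented by the direction of the backbones, so each arc runs from a plus end to a minus end. The twisted band joins ends of equal signs and thus cannot close an arc on itself. Hence the discarded term is always $s_{i+j}$.

Finally, the new chord increases $k$ by one, so it multiplies $x^{k-b-n}$ by $1$, $x$ or $x^2$ according as $n$ changes by $+1$, $0$ or $-1$. Altogether the allowed bands contribute
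\begin{equation}\label{close}
\begin{aligned}
&s_is_j+\eps\,x\,s_{i+j} &&\text{for cuts on the same circle},\\
&(1+\eps)\,x^2s_{i+j} &&\text{for cuts on different circles}.
\end{aligned}
\end{equation}
Multiply \eqref{cuts} by \eqref{close} and by $\frac12x^{k-b-n}$, and sum over the two cases and over $i,j$. The result is $A\,w(\Gamma)$.
\end{proof}

\section{The multibackbone and one backbone cases}\label{secgf}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\tau(\Gamma)=\pmb{t}^{\bb}$ in the point model and $\tau(\Gamma)=t^b$ in the length model. Put
$$Z=\sum_\Gamma\frac{y^k}{b!}\,\tau(\Gamma)\,w(\Gamma),$$
where the sum is over all diagrams, the empty one contributing $1$. Let $\Phi$ be the same sum over the non-empty connected diagrams. Thus $\Phi$ is $F$, $\tilde F$, $G$ or $\tilde G$, according to the model and the value of $\eps$.

The series $y\,\partial Z/\partial y$ counts diagrams with a distinguished chord. Each of them is an extension of exactly one diagram, which has the same $b$ and $\tau$ and one chord fewer. So Proposition \ref{one} gives
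$$\frac{\partial Z}{\partial y}=AZ.$$
The backbones are numbered, and $y^k\tau w$ is multiplicative over connected components. Hence $\Phi^r/r!$ counts the diagrams with $r$ components, and $Z=e^\Phi$ (this is the exponential formula \cite[Section 5.1]{S}). The operators $A_0$ and $A_1$ have first order, while $A_2e^\Phi=e^\Phi(A_2\Phi+B\Phi)$ by the chain rule. Dividing by $e^\Phi$, we obtain
\begin{equation}\label{multi}
\frac{\partial\Phi}{\partial y}=A\Phi+(1+\eps)\,x^2B\Phi.
\end{equation}
These are the four multibackbone equations.

The total degree in the $t$-variables is the number of backbones, so $B\Phi$ has no terms of degree less than two. The part $\Phi_1$ of $\Phi$ of degree one therefore satisfies
\begin{equation}\label{single}
\frac{\partial\Phi_1}{\partial y}=A\Phi_1.
\end{equation}
Since $\Phi_1$ is $F_1$, $\tilde F_1$, $tG_1$ or $t\tilde G_1$, these are the four one backbone equations.

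A connected diagram without chords is a single backbone, and $k-b-n=-2$ for it. Its boundary circle carries $i\geq1$ marked points in the point model and one interval in the length model. This gives the stated values at $y=0$. Finally, the right hand sides of \eqref{multi} and \eqref{single} involve no derivatives in $y$. Comparing the coefficients of $y^k$ thus expresses the coefficient of $y^{k+1}$ of any solution through those of $y^0,\dots,y^k$, which proves uniqueness.
\end{proof}

\section{Closing remarks}\label{closing}

\begin{rem}
The two linear equations above integrate at once, in both models and for both values of $\eps$:
$$\Phi_1=e^{yA}\big(\Phi|_{y=0}\big),\qquad e^{\Phi}=e^{yA}\exp\big(\Phi|_{y=0}\big).$$
The recursions of \cite{AAPZ} are the coefficientwise forms of \eqref{multi} and \eqref{single}. Their corrections for coinciding indices record how the operators \eqref{ops} act on monomials with repeated factors, and their sum over separating chords is the term $B\Phi$ produced by the chain rule.
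\end{rem}

\begin{rem}
Small cases are easy to check by hand. In the point model,
$$\tfrac12A^2s_4=
\begin{cases}
2s_0^3+x^2s_0 & \text{if }\eps=0,\\
2s_0^3+5xs_0^2+5x^2s_0 & \text{if }\eps=1.
\end{cases}$$
These polynomials list the $3$ orientable and the $12$ unrestricted complete gluings of a square. In the length model with $\eps=0$,
$$\tfrac12A^2s_1=s_1s_2^2+s_1^2s_3+x^2s_5.$$
The three terms correspond to two chords on one backbone that are nested, side by side, and crossing.
\end{rem}

\end{document}
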